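# Eddy diffusivities and noiseless dispersion in scalar transport

Claude

*Autonomous unpublished manuscript*

**Abstract.** The eddy-diffusivity $D^E$ of a periodic incompressible Lipschitz flow is bounded from above and below by the dispersion of its noiseless trajectories up to a time of order $D_0^{-1/2}$, where $D_0$ is the molecular diffusivity. If $D^E$ scales as $D_0^{-\beta}$ and the noiseless mean-square displacement as $t^{2\nu}$, then $\nu-1\le\beta\le\nu$. Every such pair occurs for a smooth steady flow in five dimensions. This decides the conjecture of Biferale, Crisanti, Vergassola and Vulpiani that a power-law divergence of $D^E$ reveals anomalous diffusion. It is true for $\beta>1/2$ and false for $0<\beta\le1/2$. Steady three-dimensional counterexamples are also given.

## 1. Introduction

A passive tracer in an incompressible velocity field $v$ obeys the Langevin equation
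$$dX=v(X,t)\,dt+\sqrt{2D_0}\,dB_t, \tag{1.1}$$
where $B_t$ is a Brownian motion. If $v$ is periodic and $D_0>0$, the variance of the displacement along a unit vector $\hat n$ grows as $2D^Et$. The coefficient $D^E$ is the eddy-diffusivity in that direction.

At $D_0=0$ the spreading may follow other laws. Let $\sigma^2(t)$ be the noiseless mean-square displacement along $\hat n$, relative to the centre of mass and averaged over initial positions and times. Diffusion is called standard if $\sigma^2(t)/t$ has a finite positive limit. When they exist, the exponents $\nu\in[0,1]$ and $\beta$ are defined by
$$\sigma^2(t)=t^{2\nu+o(1)}\quad(t\to\infty),\qquad D^E=D_0^{-\beta+o(1)}\quad(D_0\to0). \tag{1.2}$$

Biferale, Crisanti, Vergassola and Vulpiani [1] proved that $D^E\le D_0+C/D_0$ for time-dependent flows, extending a bound known for steady ones [2]. They also conjectured that $0<\beta<1$ signals anomalous diffusion at $D_0=0$, and obtained $\beta=2\nu-1$ by a matching argument. The criterion has since been used to support numerical observations of superdiffusion [3].

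General rigorous results mainly concern the extreme case $\beta=1$. For steady flows, Zlatoš [4] showed that $D_0D^E$ converges, with a positive limit exactly when $\hat n\cdot v$ is correlated with a first integral in $H^1$. Earlier work on this case is in [5,6]. Below this extreme, variational principles give the exponents of particular flows [7], and Padé approximants give bounds at fixed $D_0$ [2,8]. We know of no earlier general inequality between $\beta$ and $\nu$.

The aim of this paper is to find the exact relation between them. We consider continuous divergence-free fields in dimension $d\ge2$, steady or time-periodic, and Lipschitz in space uniformly in time. The periodicity box is rectangular, with longest side $2\pi$. Let $\Lambda>0$ bound the operator norm of the strain $E=(\nabla v+\nabla v^{\mathsf T})/2$. The following statements are proved.

**(i)** For every such flow and every $D_0>0$,
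$$\frac{D_0\,M}{d+11}\;\le\;D^E\;\le\;(4d+1)D_0+9\Lambda M,\qquad M=\max_{0\le t\le(\Lambda D_0)^{-1/2}}\sigma^2(t). \tag{1.3}$$
In particular,
$$\nu-1\le\beta\le\nu. \tag{1.4}$$

**(ii)** In three dimensions there is a steady $C^1$ flow with standard noiseless diffusion and $\beta=1/2$. For every $0<\beta\le1/3$ there is a steady $C^\infty$ flow with standard noiseless diffusion and that exponent.

**(iii)** In five dimensions, every pair $(\nu,\beta)$ with $0\le\nu\le1$ that satisfies (1.4) is attained by a steady $C^\infty$ flow. For $0<\beta\le1/2$ there is such a flow with standard noiseless diffusion.

All the examples have zero mean. The relation $\beta=2\nu-1$ is thus one diagonal of a parallelogram of possible exponents.

Section 2 proves (i). Section 3 describes how the examples are assembled. Statements (ii) and (iii) are proved in Sections 4 and 5, and a stirring protocol needed for (iii) is built in Appendix 1.

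## 2. The multiscale technique

Let $\langle\cdot\rangle$ be the average over the space and time periodicities and $\|\cdot\|$ the associated $L^2$ norm. Put $L=\partial_t+v\cdot\nabla$, and let $u$ be $\hat n\cdot v$ minus its spatial mean. Homogenization [1,9] gives
$$D^E=D_0+Q^2,\qquad Q^2=D_0\|\nabla w\|^2,\qquad Lw-D_0\Delta w=u, \tag{2.1}$$
where $w$ is the periodic solution with zero mean and square-integrable gradient.

We write $\|r\|_{-1}=\inf\{\|G\|:r=\nabla\cdot G\}$. If $r$ has zero spatial mean, the Poincaré inequality gives $\|r\|_{-1}\le\|r\|$. A function $g\in L^2$ will be called *admissible* if $\|Lg\|_{-1}<\infty$. The operator $L$ is antisymmetric on admissible functions with square-integrable gradient, and $w$ is one of them.

### 2.1 Variational bounds

For admissible $g$ with $\nabla g\in L^2$,
$$Q^2\le D_0\|\nabla g\|^2+D_0^{-1}\|u-Lg\|_{-1}^2, \tag{2.2}$$
$$\langle ug\rangle^2\le Q^2\left(D_0\|\nabla g\|^2+D_0^{-1}\|Lg\|_{-1}^2\right). \tag{2.3}$$
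These are forms of the principles in [2,7], and we recall their proofs.

Put $\psi=w-g$ and $r=u-Lg$. Multiplying (2.1) by $\psi$ gives $D_0\|\nabla\psi\|^2=\langle r\psi\rangle-D_0\langle\nabla g\cdot\nabla\psi\rangle$. Hence
$$Q^2=D_0\|\nabla g\|^2+2\langle r\psi\rangle-D_0\|\nabla\psi\|^2,$$
and (2.2) follows by Young's inequality.

Next, $\langle ug\rangle=-\langle w(Lg+D_0\Delta g)\rangle$. Since $\langle gLg\rangle=0$, we have
$$\|Lg+D_0\Delta g\|_{-1}^2=\|Lg\|_{-1}^2+D_0^2\|\nabla g\|^2,$$
which gives (2.3). The choice $g=0$ in (2.2) is the directional form of the bound in [1].

### 2.2 Trial functions without gradients

Functions built from noiseless trajectories can have exponentially large gradients, so they cannot be used directly in (2.2) and (2.3). We first smooth them at the Batchelor scale $\ell=(D_0/\Lambda)^{1/2}$. Define
$$J=(1-\ell^2\Delta)^{-1},\qquad N(g)=D_0^{1/2}\|\nabla Jg\|.$$
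The seminorm $N$ corresponds to the Fourier multiplier $D_0^{1/2}|k|/(1+\ell^2|k|^2)$. Therefore
$$N(g)\le\min\left(D_0^{1/2}\|\nabla g\|,\ \tfrac12\Lambda^{1/2}\|g\|\right). \tag{2.4}$$
By dominated convergence, $N(g)\to0$ as $D_0\to0$ for each fixed $g\in L^2$.

The smoothing error is controlled by a commutator estimate of DiPerna–Lions type [10]. A related estimate is used for enhanced dissipation in [11]. Incompressibility gives
$$\Delta L\psi-L\Delta\psi=2\nabla\cdot(E\nabla\psi).$$
This holds in distributions for Lipschitz $v$ and $\psi\in L^2_tH^2_x$, as one sees by mollifying $v$. Take $\psi=Jg$, so that $g=\psi-\ell^2\Delta\psi$. Then
$$JLg-LJg=2\ell^2J\nabla\cdot(E\nabla Jg),$$
whence
$$D_0^{-1/2}\|JLg-LJg\|_{-1}\le2N(g). \tag{2.5}$$
In particular, $Jg$ is admissible when $g$ is.

Incompressibility also gives $\|\nabla u\|^2\le\|\nabla v\|^2=2\|E\|^2\le2d\Lambda^2$. Since $1-J=-\ell^2\Delta J$, it follows that
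$$D_0^{-1/2}\|u-Ju\|_{-1}\le\sqrt{2dD_0},\qquad|\langle u(g-Jg)\rangle|\le\sqrt{2dD_0}\,N(g). \tag{2.6}$$

Now insert $Jg$ in (2.2), and write
$$u-LJg=(u-Ju)+J(u-Lg)+(JLg-LJg).$$
The operator $J$ contracts $\|\cdot\|_{-1}$. By (2.5), (2.6) and the triangle inequality in $\mathbb R^2$, every admissible $g$ satisfies
$$Q\le\sqrt5\,N(g)+D_0^{-1/2}\|u-Lg\|_{-1}+\sqrt{2dD_0}. \tag{2.7}$$

In the same way, inserting $Jf$ in (2.3) gives, for admissible $f$,
$$|\langle uf\rangle|\le\left(\sqrt5\,Q+\sqrt{2dD_0}\right)N(f)+QD_0^{-1/2}\|Lf\|_{-1}.$$
Since $D^E=Q^2+D_0$, the Schwarz inequality yields
$$|\langle uf\rangle|\le\sqrt{D^E}\left(\sqrt{2d+5}\,N(f)+D_0^{-1/2}\|Lf\|_{-1}\right). \tag{2.8}$$

### 2.3 Inequalities for the eddy-diffusivity

Let $U_t$ denote composition with the noiseless flow on the space-time box. It is a unitary group with generator $L$, and it preserves the property of having zero spatial mean. The displacement is
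$$S_t=\int_0^tU_su\,ds,\qquad\sigma(t)=\|S_t\|,\qquad LS_t=U_tu-u.$$
Put $T=(\Lambda D_0)^{-1/2}$.

For the upper bound take $g_T=-T^{-1}\int_0^TS_t\,dt$. Then $\|g_T\|\le\sqrt M$ and $u-Lg_T=S_T/T$. By (2.4) and (2.7),
$$Q\le\left(1+\tfrac{\sqrt5}2\right)\sqrt{\Lambda M}+\sqrt{2dD_0}.$$
Hence $Q^2\le9\Lambda M+4dD_0$.

For the lower bound fix $t\le T$ and take $f=\int_0^tU_{-s}S_t\,ds$. Then
$$\langle uf\rangle=\sigma^2(t),\qquad\|f\|\le T\sigma(t),\qquad\|Lf\|=\|S_t-U_{-t}S_t\|\le2\sigma(t).$$
By (2.4) and (2.8),
$$\sigma(t)\le\left(2+\tfrac12\sqrt{2d+5}\right)\sqrt{D^E/D_0}.$$
The square of the constant is at most $d+11$, which proves (1.3). Under (1.2) we have $M=D_0^{-\nu+o(1)}$, and (1.4) follows.

Since $\sigma(t)\le t\|u\|$, the upper bound always recovers the order $1/D_0$ of [1]. It improves that order by a power whenever $\nu<1$. Three further consequences are worth recording.

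**The criterion holds for $\beta>1/2$.** If $\sigma^2(t)=O(t)$, then $D^E=O(D_0^{-1/2})$. Any faster divergence therefore implies superdiffusion. If the value $\beta\simeq0.7$ measured in [1] is the asymptotic one, that flow must have $\nu\ge\beta\simeq0.7$.

**Bounded dispersion implies $D^E\to0$.** If $\sigma$ is bounded, a weak limit $g$ of the $g_T$ satisfies $Lg=u$, as in Browder's argument [12]. Inequality (2.7) then applies with $N(g)\to0$.

**Ballistic dispersion implies $D^E\to\infty$.** By the mean ergodic theorem, $S_t/t$ converges to a function $f$ with $Lf=0$ and $\langle uf\rangle=\|f\|^2$. If $f\ne0$, inequality (2.8) applies with $N(f)\to0$. No regularity of this first integral is required.

## 3. Layered flows

The examples are steady flows on $(\mathbb R/2\pi\mathbb Z)^d$, with $\hat n$ along the last coordinate $z$. Choose disjoint layers of width $j^{-2}$ in the first coordinate, for $j\ge1$. In layer $j$, rescale that coordinate to $\xi\in(-1,1)$. We prescribe there a smooth divergence-free field $v_j$ of zero mean, compactly supported in $\xi$, with $z$-component $u_j$. Formulas depending on $j$ are used for all large $j$, and the other layers are at rest unless stated otherwise.

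Undoing the rescaling preserves incompressibility and changes norms by powers of $j$. The total field is $C^r$ if $j^{2r}\|v_j\|_{C^r}\to0$. We write $A\lesssim B$ for $A\le Cj^CB$, where $C$ is independent of $j$, $t$ and $D_0$.

Noiseless trajectories stay in their layers, so
$$\sigma^2(t)=\frac1{2\pi}\sum_jj^{-2}\sigma_j^2(t), \tag{3.1}$$
where $\sigma_j^2$ is the mean-square displacement in layer $j$. We always have $\sigma_j\le t\|u_j\|$. If $u_j=Lg$, we also have $\sigma_j\le2\|g\|$.

Suppose that $u_j=Lg_j+\nabla\cdot G_j$, where $g_j$ and $G_j$ are compactly supported in the layer and $\sum\|g_j\|^2<\infty$. Split $g=\sum g_j$ into two sums, according to which bound in (2.4) is used. Then (2.7) gives
$$D^E\le CD_0+C\sum_jj^C\left[\min\left(D_0\|\nabla g_j\|^2,\|g_j\|^2\right)+D_0^{-1}\|G_j\|^2\right]. \tag{3.2}$$
We call the bracket the *cost* of layer $j$. Lower bounds will come from (2.8), with $f$ supported in a single layer.

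The following smooth profiles are fixed throughout.

- $\zeta$ is even, supported in $(-1,1)$, equal to $1$ on $[-\frac12,\frac12]$, and has zero integral.
- $\eta$ is supported in $(-\frac12,\frac12)$ and equals $1$ near $0$.
- $\Psi$ is supported in $(-\frac12,\frac12)$ and equals $\sqrt{1+2\xi}$ near $0$. We put $h=\Psi\Psi'$.
- $a\ge0$ is a nonzero bump supported in an interval where $h=1$.
- $\tau\ge0$ is $2\pi$-periodic, has mean one, and is supported in $(0,\pi)$ modulo $2\pi$.

For a fixed smooth $A(\xi,z)$, compactly supported in $\xi$, and $|k|\ge1$, we have
$$\|A\cos(y-k\xi)\|_{-1}\lesssim|k|^{-1}. \tag{3.3}$$
Indeed, the function equals
$$-k^{-1}\partial_\xi\big[A\sin(y-k\xi)\big]-k^{-1}\partial_y\big[(\partial_\xi A)\cos(y-k\xi)\big].$$

## 4. Standard diffusion

We now prove (ii). Both flows use the mechanism of Taylor dispersion [13] in the direction transverse to $z$. Without noise, a slow transverse motion reverses the velocity along $z$. That motion is finely structured, so weak noise averages it out and the velocity along $z$ persists much longer.

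In coordinates $(\xi,y,z)$, a layer of the form $(0,U(\xi),\epsilon\,\eta(\xi)\cos y)$ has
$$\sigma_j^2(t)=\frac{\epsilon^2}2\int_{-1}^1\eta^2\,\frac{1-\cos tU}{U^2}\,d\xi. \tag{4.1}$$
This follows by integrating $\cos(y+sU)$ in $s$ and averaging the square over $y$.

### 4.1 A flow at the threshold

Take $\lambda=2^{-j}$, $k=2^j/j^3$ and
$$v_j=\left(0,\ \lambda\,\zeta(\xi)\sin k\xi,\ \sqrt\lambda\,\eta(\xi)\cos y\right).$$
The total field is $C^1$, because $j^2(\lambda k+\sqrt\lambda)\to0$.

Let $\varrho_j$ be the density of the image of $\eta^2d\xi/2$ under $\xi\mapsto\sin k\xi$. It is continuous and positive at $0$. It is also bounded on $[-\frac12,\frac12]$ uniformly in $j$, since each point there has $O(k)$ preimages of weight $O(1/k)$. By (4.1),
$$\frac{\sigma_j^2(t)}t=\int\varrho_j(\omega)\,\frac{1-\cos\lambda t\omega}{\lambda t\,\omega^2}\,d\omega .$$
The Fejér kernel appearing here has integral $\pi$ and is at most $2$ for $|\omega|\ge\frac12$. Thus $\sigma_j^2/t$ is bounded uniformly in $j$ and $t$, and tends to $\pi\varrho_j(0)$. Dominated convergence in (3.1) shows that diffusion is standard. By (1.3), $D^E=O(D_0^{-1/2})$.

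Given a small $D_0$, choose $j$ with $\lambda^2/4<D_0\le\lambda^2$, and take $f=\eta\cos y$ in that layer. Then $Lf=-\lambda\eta\sin k\xi\,\sin y$. By (2.4) and (3.3),
$$\langle uf\rangle\gtrsim\sqrt\lambda,\qquad N(f)\lesssim\lambda,\qquad\|Lf\|_{-1}\lesssim\lambda^2 .$$
Inequality (2.8) gives $D^E\gtrsim\lambda^{-1}$. Hence $\beta=1/2$.

### 4.2 Smooth flows

Fix $0<\beta\le1/3$, and define $p\in(\frac12,1]$ by $\beta=(2p-1)/(2p+1)$. Put
$$\epsilon=2^{-j},\qquad k=\epsilon^{-p}\,2^{-\sqrt j},\qquad\lambda=\epsilon/k.$$
Let $\tilde\tau(z)=\tau(z-\pi)$. Choose a smooth periodic $F(z)$ equal to $0$ near the support of $\tau$ and to $1$ near the support of $\tilde\tau$. Define
$$v_j=\Big(\lambda\tau(z)\Psi\cos y,\ \ -\lambda\tau(z)\Psi'\sin y+\epsilon k\,\xi hF'(z),\ \ \epsilon h\Big). \tag{4.2}$$
This field is divergence-free, and its $C^r$ norm is at most $C_r2^{-\sqrt j}$. The total field is therefore $C^\infty$. The term containing $F'$ creates fine structure and then undoes it, in the spirit of the conjugations of Anosov and Katok [14].

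Put $\phi=y-k\xi F(z)$. Since $F\tau=0$, we have $\phi=y$ wherever $\tau\ne0$, and
$$L\phi=-\lambda\tau\Psi'\sin y,\qquad L(\Psi\cos\phi)=\lambda\tau h .$$
If $P$ is a periodic primitive of $\tau-1$, then $L(\zeta P)=(\tau-1)\epsilon h$. Hence
$$u_j=Lg,\qquad g=k\Psi\cos\phi-\zeta P,\qquad|g|\le Ck,\qquad|\nabla g|\le Ck^2. \tag{4.3}$$

**Dispersion.** By (4.3), $\sigma_j^2\le C\min(\epsilon^2t^2,k^2)\le C\epsilon kt\le Ct$. Each $\sigma_j$ is bounded in time, so these layers contribute $o(t)$ to (3.1).

To obtain standard diffusion we add the layer
$$v_1=(0,\ \xi\zeta(\xi),\ \eta(\xi)\cos y), \tag{4.4}$$
for which (4.1) gives $\sigma_1^2(t)/t\to\pi/2$. Its cost is bounded. To see this, take $\delta=D_0^{1/3}$ and
$$g_1=\eta(\xi)\,\frac{1-\zeta(\xi/\delta)}{\xi}\,\sin y .$$
For small $\delta$ we have $\|\nabla g_1\|^2\le C\delta^{-3}$ and $u_1-Lg_1=\zeta(\xi/\delta)\cos y$. Because $\int\zeta=0$, the latter is the $\xi$-derivative of a compactly supported function whose squared norm is at most $C\delta^3$.

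**Upper bound.** If $\epsilon^{1+2p}\ge D_0$, use (4.3), at a cost of at most $CD_0\epsilon^{-4p}$. Otherwise use $u_j=\partial_\xi(\epsilon\Psi^2/2)$, at a cost of at most $C\epsilon^2/D_0$. Both sums in (3.2) are geometric up to powers of $j$, so
$$D^E\le C|\log D_0|^C\,D_0^{-\beta}.$$

**Lower bound.** Let $q$ be a periodic primitive of $\tau-\tilde\tau$, and take
$$f=a(\xi)-k^{-1}a'(\xi)\Psi(\xi)\,q(z)\cos\phi .$$
Then $|\nabla f|\le C$ and $\langle uf\rangle\gtrsim\epsilon$, since the second term averages to zero in $y$.

We have $La=\lambda\tau a'\Psi\cos y$. On the support of $a$ we also have $Lq=\epsilon(\tau-\tilde\tau)$, while $L\xi$ and $L\phi$ are $O(\lambda)$. The terms containing $\tau\cos y$ cancel, leaving
$$Lf=\lambda\,a'\Psi\,\tilde\tau(z)\cos(y-k\xi)+R,\qquad|R|\le C\lambda/k.$$
The remainder has zero mean, because the other two terms do. By (3.3), $\|Lf\|_{-1}\lesssim\lambda/k$.

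Choose $j$ with $\epsilon^{1+2p}$ within a constant factor of $D_0$. Then $\lambda/k=D_0^{1+o(1)}$, and (2.8) gives
$$D^E\ge\epsilon^2D_0^{-1+o(1)}=D_0^{-\beta+o(1)}.$$
This completes the proof of (ii).

## 5. Anomalous diffusion

We now prove (iii). Fix $0\le\nu\le1$ and $\nu-1\le\beta\le\nu$. The coordinates are $(\xi,y_1,y_2,s,z)$. The variable $s$ acts as a clock, and the single shear of Section 4.2 is replaced by repeated stirring of $y=(y_1,y_2)$.

In layer $j$ put
$$K=2^{j^2},\qquad\lambda=K^{-2j},\qquad c=K^{-2},\qquad\vartheta=2^{-j^{5/2}}.$$
In this section and in Appendix 1, $\lesssim$ allows a factor $CK^C$. Both $K$ and $\vartheta$ are of the form $\lambda^{o(1)}$. Moreover $\lambda_j\lesssim\lambda_{j+2}$, and $\sum_j\vartheta^2K^C<\infty$ for every $C$.

Appendix 1 constructs a smooth field $W(s,y)$, tangent to the $y$-torus and divergence-free there, with the following properties.

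- **(a)** $W$ is supported in $\pi<s<2\pi$, and $\|W\|_{C^r}\le C_r^{\,j}K$.
- **(b)** Its flow $\Phi_s$, with $s$ as time, satisfies $\Phi_0=\Phi_{2\pi}=\mathrm{id}$. The label $Y(s,y)=\Phi_s^{-1}(y)$ satisfies $|\nabla_{s,y}Y|\lesssim\lambda^{-1}$.
- **(c)** There are smooth periodic $\Gamma$ and $H$, with $|\Gamma|\lesssim1$ and $|H|\lesssim\lambda$, such that
$$(\partial_s+W\cdot\nabla_y)\Gamma=\tau(s)\cos y_1+\nabla_y\cdot H.$$

Define
$$v_j=b+c\,\zeta(\xi)(e_s+W)+u_je_z,\qquad b=\lambda\tau(s)\left(\Psi\cos y_1\,e_\xi-\Psi'\sin y_1\,e_{y_1}\right),$$
where
$$u_j=\begin{cases}\epsilon\,\tau(s)h(\xi),&\epsilon=\vartheta\lambda^{1-\beta},\quad j\text{ even},\\ \epsilon\,\tau(s)\Psi(\xi)\cos y_1,&\epsilon=\vartheta\lambda^{1-\nu},\quad j\text{ odd}.\end{cases}$$
Each $v_j$ is divergence-free with zero mean, and (a) shows that the total field is $C^\infty$. The even layers will fix $\beta$ and the odd layers $\nu$.

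Put $A=\Psi\cos Y_1$. The label $Y$ is transported by the stirring and equals $y$ for $0\le s\le\pi$. Therefore
$$LA=\lambda\tau h,\qquad L(\xi\zeta)=\lambda\tau\Psi\cos y_1=\lambda\tau A. \tag{5.1}$$
For a fixed smooth $m(\xi)$ supported in $(-\frac12,\frac12)$, put $\gamma_m=c^{-1}m\Gamma$. Since $\nabla\cdot b=0$, property (c) gives
$$L\gamma_m=\tau m\cos y_1+\nabla\cdot(mH+b\gamma_m),\qquad|\gamma_m|\lesssim1,\qquad|mH+b\gamma_m|\lesssim\lambda. \tag{5.2}$$

**Dispersion.** By (5.1), in every layer $u_j=Lg$ with $|g|\le C\epsilon/\lambda$. Also $\epsilon\le\vartheta\lambda^{1-\nu}$, because $\beta\le\nu$. Hence
$$\sigma_j\le C\epsilon\min(t,\lambda^{-1})\le C\vartheta\,t^\nu, \tag{5.3}$$
and $\sigma^2\le Ct^{2\nu}$.

For the converse, consider an odd layer, where $u_j=\epsilon\tau A$. For a small fixed $\alpha>0$, the set $\{A\ge2\alpha\}$ fills a positive fraction of the layer. This fraction is independent of $j$, because $y\mapsto Y$ preserves area. Since $|LA|\le C\lambda$, trajectories starting there keep $A\ge\alpha$ up to a time $\alpha'/\lambda$, with $\alpha'>0$ fixed. Meanwhile their clock advances at speed $c$. Their displacement is thus at least $\epsilon\alpha t/2$ for $2\pi/c\le t\le\alpha'/\lambda$.

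Given a large $t$, choose the smallest odd $j$ with $t\le\alpha'/\lambda$. Then $t\gtrsim\lambda^{-1}$, and in particular $t\ge2\pi/c$. It follows that
$$\sigma^2(t)\gtrsim\epsilon^2t^2=t^{2\nu+o(1)}.$$

**Upper bound.** Let $D_0\le1$. We make the following choices in (3.2), using (5.1), (5.2) and (b).

| Layer | Choice of $g_j$ | Cost, up to $CK^C$ |
|---|---|---|
| even, $\lambda^2\ge D_0$ | $\epsilon A/\lambda$ | $D_0\epsilon^2/\lambda^4\le\vartheta^2D_0^{-\beta}$ |
| even, $\lambda^2<D_0$ | $0$, with $G_j=\frac12\epsilon\tau\Psi^2e_\xi$ | $\epsilon^2/D_0\le\vartheta^2D_0^{-\beta}$ |
| odd, $\lambda^2\ge D_0$ | $\epsilon\,\xi\zeta/\lambda$ | $D_0\epsilon^2/\lambda^2\le\vartheta^2D_0^{1-\nu}$ |
| odd, $\lambda^2<D_0$ | $\epsilon\gamma_\Psi$ | $\epsilon^2(1+\lambda^2/D_0)\le2\vartheta^2D_0^{1-\nu}$ |

Since $\beta\ge\nu-1$, summation gives $D^E\le CD_0^{-\beta}$.

**Lower bound.** Choose an even $j$ with $\lambda_{j+2}^2<D_0\le\lambda_j^2$. Take $f=a-\lambda\gamma_m$ with $m=a'\Psi$. Because $La=\lambda\tau m\cos y_1$, equation (5.2) gives $\|Lf\|_{-1}\lesssim\lambda^2$.

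Using the first bound of (2.4) for $a$ and the second for $\gamma_m$, we get $N(f)\lesssim\lambda$. Finally $\langle uf\rangle\gtrsim\epsilon$, since $a\ge0$, $h=1$ on its support, and $|\lambda\gamma_m|\lesssim\lambda$. By (2.8),
$$D^E\gtrsim\epsilon^2/\lambda^2=\vartheta^2\lambda^{-2\beta}=D_0^{-\beta+o(1)}.$$
The flow therefore has the exponents $(\nu,\beta)$.

For the last assertion of (iii), take $\nu=1/2$ and $0<\beta\le1/2$. Each $\sigma_j$ is bounded, so (5.3) and dominated convergence give $\sigma^2=o(t)$. Adding the layer (4.4), with $y_1$ in place of $y$, makes the diffusion standard and leaves $\beta$ unchanged. This completes the proof.

The threshold $\beta=1/2$ in the criterion of [1] is thus exact for $C^1$ flows in three dimensions and for $C^\infty$ flows in five. For $C^\infty$ flows in three dimensions we have shown only that it lies in $[1/3,1/2]$. As in [1], standard diffusion here refers to the second moment in the chosen direction, and no Gaussian limit is asserted. The examples are kinematic, and they do not exclude $\beta=2\nu-1$ for particular flows.

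## Appendix 1

We construct $W$. Alternating shears are hyperbolic where their profiles are linear, as in the sawtooth flow of [15]. Smooth periodic profiles cannot be linear everywhere, so we try several sequences of shears in turn and undo each one before starting the next.

Let $\rho_1+\rho_2=1$ be a smooth partition of unity on the circle, each function supported in a proper arc. Choose smooth periodic $\varphi_1,\varphi_2$ with $\varphi_q'=1$ near the support of $\rho_q$. To a word $i=(q_1,\dots,q_{2j})\in\{1,2\}^{2j}$ associate $2j$ shears, of which the $n$-th is
$$y\mapsto(y_1+K\varphi_{q_n}(y_2),\,y_2)\quad(n\text{ odd}),\qquad y\mapsto(y_1,\,y_2+K\varphi_{q_n}(y_1))\quad(n\text{ even}).$$
Let $F_i^n$ be the composition of the first $n$ shears, and put $F_i=F_i^{2j}$. Write $\pi_ny=y_2$ for odd $n$ and $\pi_ny=y_1$ for even $n$. Define
$$P_i(Y)=\prod_{n=1}^{2j}\rho_{q_n}\!\left(\pi_nF_i^{n-1}(Y)\right).$$
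Summing over the letters, starting from the last, gives $\sum_iP_i=1$.

Let $\mu\in(0,1/K)$ solve $\mu^2+K\mu=1$, and put $e=(1,-\mu)$. The linear horizontal shear of slope $K$ sends $e$ to $(\mu^2,-\mu)$. The vertical one then sends this vector to $\mu^2e$.

Consequently $|DF_i^n\,e|=\mu^n|e|$ on the support of the product of the first $n$ factors of $P_i$, and $DF_i\,e=\mu^{2j}e$ on the support of $P_i$. The product rule gives
$$|e\cdot\nabla P_i|\le C\sum_{n\ge1}\mu^{n-1}\le C.$$
Put $B_i=P_i\sin Y_1$ and $\psi_i=e\cdot\nabla B_i$. Then $|\psi_i|\le C$, and
$$\sum_i\psi_i=\cos Y_1,\qquad\psi_i\circ F_i^{-1}=\mu^{2j}\,\nabla\cdot\left(e\,B_i\circ F_i^{-1}\right), \tag{A.1}$$
where the second identity is the chain rule.

Divide $(\pi,2\pi)$ into $4^j(4j+1)$ equal slots. For each word in turn, use $2j$ slots to apply its shears, one slot to rest, and $2j$ slots to undo the shears in reverse order. In an active slot, $W$ is the corresponding shear field times a rescaled smooth bump in $s$ of integral $\pm1$. This gives (a).

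At every $s$, the map $\Phi_s$ is a composition of at most $2j$ shears with slopes bounded by $CK$. Hence $|\nabla_yY|\le(CK)^{2j}\lesssim\lambda^{-1}$. Together with $\partial_sY=-W\cdot\nabla_yY$, this gives (b).

Finally, let $\tau_i\ge0$ be a smooth bump of mean one on the circle, supported in the resting slot of word $i$, with $\tau_i\le C^j$. In that slot $\Phi_s=F_i$. For $0\le s\le2\pi$ define
$$\Gamma=\cos Y_1\int_0^s\tau-\sum_i\psi_i(Y)\int_0^s\tau_i,\qquad H=-\mu^{2j}e\sum_i\tau_i(s)B_i(Y).$$
By the first identity of (A.1), $\Gamma$ vanishes near $s=0$ and $s=2\pi$, so it is smooth and periodic. The second identity gives the equation in (c). The bounds $|\Gamma|\le C4^j$ and $|H|\le C^j\lambda$ complete the construction.
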